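\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\PDS}{\mathrm{PDS}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}

\title{Uniqueness of High Breakdown Estimators at Log-Concave Distributions for Linear Models with Structured Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Outside elliptical and similarly symmetric models, the asymptotic theory of high breakdown estimators rests on the assumption that a nonconvex optimization problem has a unique, nondegenerate solution. We prove this assumption for log-concave distributions, with no symmetry. The main result is that the objective of an S-estimator, once optimized over the center, is log-concave along every geodesic of positive definite matrices. Under a mild strictness condition it follows that the S-, MM-, minimum covariance determinant and minimum volume ellipsoid functionals of location and scatter are unique. For S- and MM-functionals the result extends to a large class of balanced linear mixed effects models, including models with skewed random effects. In these models the score equations have exactly one solution and a nonsingular derivative, which gives consistency and asymptotic normality. For location and scatter, the usual reweighting algorithm converges in large samples to the exact S-estimator from every starting value.
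\end{abstract}

\section{Introduction}
Repeated measurements on $n$ subjects are commonly described by the linear model
\[
y_i=X_i\beta+u_i,\qquad i=1,\ldots,n,
\]
in which the scatter matrix of $u_i\in\R^k$ has a prescribed structure. Linear mixed effects models are the main example, and multivariate location and scatter is the simplest. The standard estimators with a high breakdown point are the minimum volume ellipsoid (MVE) and the minimum covariance determinant (MCD) of \citet{rousseeuw1985}, the S-estimators of \citet{rousseeuw-yohai1984} and \citet{davies1987}, and the efficient MM-estimators of \citet{yohai1987}. S- and MM-estimators were adapted to mixed models by \citet{copt2006} and \citet{copt2007}, and to general covariance structures by \citet{lgr2023} and \citet{lopuhaa2022,lopuhaa2025}.

Each of these estimators solves a nonconvex problem. Limit theorems have been established at very general distributions $P$, in the last three papers and in \citet{lopuhaa1989} and \citet{cator2012}. These theorems are conditional, however. Consistency requires the problem at $P$ to have a unique solution, and asymptotic normality requires the derivative of the score equations to be nonsingular there. In addition, the algorithms in use can only be expected to find stationary points, so that what is computed need not be the estimator to which the theory applies \citep{hawkins2002}.

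Uniqueness is known at unimodal elliptical distributions \citep{davies1987,butler1993}. \citet{tatsuoka2000} extended it, for S- and MM-functionals, to a class of distributions that are invariant under permutations and sign changes of suitable coordinates. They also showed that unimodality and central symmetry do not suffice. We know of no uniqueness theorem for a general class of asymmetric distributions. This is a serious gap for mixed models, where a skewed random intercept already takes $u_i$ outside all these classes. For monotone M-estimators the corresponding questions are settled \citep{kent1991}, and the underlying reason is geodesic convexity \citep{wiesel2012}. That convexity holds observation by observation, and it is lost for the bounded loss functions that a high breakdown point requires.

We show that convexity returns when one integrates against a log-concave density $p$ and optimizes over the center. If $g$ is nonincreasing and log-concave, then
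\begin{equation}\label{eq:intro}
V\mapsto\log\max_{m\in\R^k}\int g\big((y-m)^TV^{-1}(y-m)\big)\,p(y)\,\dd y
\end{equation}
is concave along all geodesics of positive definite matrices (Theorem~\ref{th:concave}). Tukey's biweight, the MCD and the MVE correspond to $g(s)=(1-s)_+^3$, $(1-s)_+$ and $1\{s\le1\}$, respectively. Uniqueness, nonsingularity and the absence of spurious stationary points all follow from this fact.

For \emph{even} $p$ the best center is the origin, and concavity of~\eqref{eq:intro} is a case of the (B)-inequality from convex geometry. It is due to \citet{cfm2004} for Gaussian weights and to \citet{cer2023} for rotationally invariant weights. We use their scheme of proof, which combines Bochner's formula with a Poincar\'e inequality. The Poincar\'e inequality of \citet{cer2023} concerns odd functions and even measures. The new steps are a version without any parity assumption (Lemma~\ref{lem:poincare}), and the use of the location score equation in place of symmetry (Lemma~\ref{lem:variance}).

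Sections~\ref{sec:model} and~\ref{sec:def} introduce the model and the functionals, and Section~\ref{sec:concave} proves the concavity theorem. Existence and uniqueness are obtained in Section~\ref{sec:unique}, the score equations are analyzed in Section~\ref{sec:score}, and the estimators in Section~\ref{sec:sample}. Section~\ref{sec:mcd} treats the MCD and the MVE, and Section~\ref{sec:discussion} describes what remains open.

\section{Balanced linear models with log-concave errors}\label{sec:model}
Let $(y_1,X_1),\ldots,(y_n,X_n)$ be independent copies of a pair $(y,X)$ with distribution $P$, where
\begin{equation}\label{def:model}
y=X\beta_0+u.
\end{equation}
Here $X$ is a fixed or random $k\times q$ matrix, and $u\in\R^k$ is independent of $X$ and has density~$p$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Frobenius norm. The conditions on $p$ are the following.
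\begin{quote}
\begin{itemize}
\item[(D1)] $p=e^{-U}$, where $U:\R^k\to(-\infty,\infty]$ is convex.
\item[(D2)] The union of the open balls on which $U$ is finite and strongly convex is dense in the support of $p$.
\end{itemize}
\end{quote}
Strongly convex means that $U(y)-\kappa|y|^2$ is convex for some $\kappa>0$, which may depend on the ball. We use the standard facts that a log-concave density is bounded, that $U$ grows at least linearly, and that convolution preserves log-concavity \citep{prekopa1973}.

Both conditions hold for $u=Z\gamma+\epsilon$, when the random effects $\gamma$ have \emph{any} log-concave distribution and $\epsilon$ is an independent nonsingular normal vector. Indeed, $U$ is then finite, convex and real analytic. The range of $\nabla U$ contains a ball, so by Sard's theorem the analytic function $\det\nabla^2U$ is not identically zero. Hence it is positive on a dense open set.

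Let $\PDS(k)$ denote the positive definite symmetric $k\times k$ matrices. The scatter matrix is sought in a family $\cV$ of the following form.
\begin{quote}
\begin{itemize}
\item[(V)] $\cV=\cS\cap\PDS(k)$, where $\cS$ is a linear space of symmetric matrices that contains $I_k$ and is closed under squaring.
\end{itemize}
\end{quote}
These are the quadratic subspaces of \citet{seely1971}. They include unstructured matrices, compound symmetry, and the structure $ZGZ^T+\sigma^2I_k$ with an unrestricted symmetric $G$. We do not assume that the covariance matrix of $u$ belongs to $\cV$. For the design we need two conditions.
\begin{quote}
\begin{itemize}
\item[(X1)] $P(Xb=0)<1$, for all $b\ne0$.
\item[(X2)] There is a group $\cG$ of orthogonal matrices such that $Ou$ is distributed as $u$ and $OVO^T=V$, for all $O\in\cG$ and $V\in\cV$. Moreover, every vector fixed by $\cG$ is almost surely equal to $Xb$, for some nonrandom $b$.
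\end{itemize}
\end{quote}
Condition (X2) ensures that the model has enough intercepts to absorb the skewness of $u$. It holds in each of the following cases.
\begin{enumerate}
\item Each of the $k$ coordinates has its own intercept, as in the location-scatter model $X=I_k$ or in multivariate regression. Take $\cG=\{I_k\}$; nothing further is asked of $u$.
\item The distribution of $u$ is centrally symmetric, and the design is arbitrary. Take $\cG=\{\pm I_k\}$.
\item The model has a fixed intercept, $\cV$ is compound symmetric, and $u$ is exchangeable, as for a random intercept plus independent identically distributed errors. Take all permutation matrices.
\item $u=Z\gamma+\epsilon$ with $\epsilon\sim N(0,\sigma^2I_k)$, $\cV$ consists of the positive definite matrices of the form $ZGZ^T+\sigma^2I_k$, and the columns of $Z$ are among those of $X$, as in growth curve models. Take the group generated by the reflection that fixes exactly the column space of $Z$.
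\end{enumerate}

\section{Definitions}\label{sec:def}
For a bounded loss function $\rho$, put
\[
g(s)=1-\frac{\rho(\sqrt s)}{\sup\rho},\qquad s\ge0.
\]
\begin{quote}
\begin{itemize}
\item[(R-LC)] $\rho$ is continuous with $\rho(0)=0$, strictly increasing on $[0,c]$ and constant on $[c,\infty)$, and $g$ is log-concave.
\item[(R-C2)] $g$ is twice continuously differentiable on $[0,\infty)$.
\end{itemize}
\end{quote}
Tukey's biweight has $g(s)=(1-s/c^2)_+^3$ and satisfies both conditions. More generally, $g$ is log-concave whenever the weight function $W=-g'$ is. With $d^2=(y-X\beta)^TV^{-1}(y-X\beta)$, define
\[
\Phi_P(\beta,V)=\int g(d^2)\,\dd P(y,X).
\]

\begin{definition}\label{def:S}
Let $0<r<1$. An S-functional $(\beta_S,V_S)$ at $P$ minimizes $\det V$ over $\R^q\times\cV$, subject to $\Phi_P(\beta,V)\ge1-r$.
\end{definition}

\begin{definition}\label{def:MM}
Let $\Phi^1_P$ be defined with a second loss function $\rho_1$. A regression MM-functional maximizes $\Phi_P^1(\beta,V_S)$ over $\beta$. An MM-functional with auxiliary scale maximizes $\Phi^1_P(\beta,V)$ over $\R^q\times\cV$, subject to $\det V=\det V_S$.
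\end{definition}

These are the functionals of \citet{lgr2023}, \citet{lopuhaa2022} and \citet{lopuhaa2025}, respectively, with the S-functional as the initial step. The estimators are their values at the empirical measure $\mathbb{P}_n$.

The analysis will be in terms of the error density, through
\[
\Phi(m,V)=\int g\big((y-m)^TV^{-1}(y-m)\big)p(y)\,\dd y,
\qquad
\Psi(V)=\max_{m\in\R^k}\Phi(m,V).
\]
The function $\Phi$ is continuous and tends to zero as $|m|\to\infty$, locally uniformly in $V$. Hence the maximum is attained and $\Psi$ is continuous. By independence,
\begin{equation}\label{eq:conditioning}
\Phi_P(\beta,V)=\E\,\Phi\big(X(\beta-\beta_0),V\big)\le\Psi(V).
\end{equation}
A \emph{geodesic} is a curve
\begin{equation}\label{def:geodesic}
V_t=\big(B^Te^{2tA}B\big)^{-1},\qquad t\in\R,
\end{equation}
with $B$ nonsingular and $A$ symmetric. Its determinant is constant if and only if $\tr A=0$. Two matrices $V_0$ and $V_1$ are joined by the geodesic with $B=V_0^{-1/2}$ and $e^{2A}=V_0^{1/2}V_1^{-1}V_0^{1/2}$. A space $\cS$ as in (V) is closed under $(C,D)\mapsto CDC$ and under functions of a matrix. Therefore $V_0,V_1\in\cV$ implies that $A\in\cS$ and that $V_t\in\cV$ for all $t$.

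\section{Concavity}\label{sec:concave}
In this section $g$ need not be continuous or have compact support.

\begin{theorem}\label{th:concave}
Let $p$ satisfy (D1). Let $g:[0,\infty)\to[0,1]$ be nonincreasing, log-concave and positive near zero, with $g(0)=1$ and $g(s)\to0$ as $s\to\infty$.
\begin{itemize}
\item[(i)] The function $t\mapsto\log\Psi(V_t)$ is concave on every geodesic.
\item[(ii)] Suppose also that (D2) holds and that $g$ is strictly decreasing on $\{g>0\}$. Then $\log\Phi(\cdot,V)$ is strongly concave on every compact convex subset of $\{\Phi(\cdot,V)>0\}$, so that it has a unique maximizer $m(V)$. If $A\ne0$, then $t\mapsto\log\Psi(V_t)$ is strongly concave on bounded intervals.
\end{itemize}
\end{theorem}

The maximization over $m$ cannot be omitted. If $p$ is uniform on $[-1,10]$, then the mass of $[-e^t,e^t]$ is proportional to $1+e^t$ for $0<t<\log10$, which is strictly log-convex.

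\subsection{Two inequalities for smooth weights}
Write $g=e^{-\varphi}$. We call $(\varphi,U)$ \emph{regular} if $\varphi$ is smooth and convex, has $\varphi'(0)>0$ and is affine for large $s$, while $U$ is smooth on $\R^k$ with $\nabla^2U$ positive definite and $e^{-U}$ integrable. For a regular pair put
\[
w(x)=\varphi(|x|^2),\qquad\omega(x)=2\varphi'(|x|^2),
\]
and let $\kappa(x)$ be the smallest eigenvalue of $\nabla^2U(x)$. The function $\omega$ is bounded and bounded away from zero, and
\begin{equation}\label{eq:w}
\nabla w=\omega x,\qquad\nabla^2w=\omega I_k+4\varphi''(|x|^2)xx^T\ge\omega I_k.
\end{equation}
In this subsection $\E$ and $\Var$ refer to the probability measure $\nu$ with density $e^{-w-U}$, where a constant has been added to $U$. For a symmetric matrix $M$ we write $M(a,b)=a^TMb$.

Let $Lv=\Delta v-\nabla(w+U)\cdot\nabla v$. For $v\in C_c^\infty(\R^k)$ and smooth $f$, integration by parts gives $\E[fLv]=-\E[\nabla f\cdot\nabla v]$, as well as
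\begin{equation}\label{eq:bochner}
\E(Lv)^2=\E\big[\|\nabla^2v\|^2+\nabla^2(w+U)(\nabla v,\nabla v)\big].
\end{equation}
We also use the standard fact that
\begin{equation}\label{eq:dense}
\{Lv:v\in C_c^\infty\}\text{ is dense in }\{f\in L^2(\nu):\E f=0\}.
\end{equation}
To see this, let $f\in L^2(\nu)$ be orthogonal to every $Lv$. By elliptic regularity $f$ is smooth and $Lf=0$. Then $\E|\nabla(\zeta f)|^2=\E[f^2|\nabla\zeta|^2]$ for all $\zeta\in C_c^\infty$, and cut-off functions $\zeta(x/n)$ show that $f$ is constant.

\begin{lemma}\label{lem:poincare}
Let $(\varphi,U)$ be regular. For $f\in C_c^\infty$ and $\bar f=\E[\omega f]/\E\omega$,
\[
\E\big[\omega(f-\bar f)^2\big]\le\E|\nabla f|^2.
\]
\end{lemma}
\begin{proof}
We first show that for $v\in C_c^\infty$,
\begin{equation}\label{eq:dual}
\E|\nabla v|^2\le\E\big[(Lv)^2/\omega\big].
\end{equation}
Put $L_0=\Delta-\nabla U\cdot\nabla$, $a=L_0v$ and $h=x\cdot\nabla v$, so that $Lv=a-\omega h$. Define
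\[
H(x)=\frac12\int_{|x|^2}^\infty e^{-\varphi(s)}\,\dd s.
\]
Then $\nabla H=-xe^{-w}$, and $H\le e^{-w}/\omega$ because $\varphi$ lies above its tangent at $|x|^2$. Bochner's formula for $L_0$ reads
\[
\tfrac12L_0|\nabla v|^2-\nabla v\cdot\nabla a=\|\nabla^2v\|^2+\nabla^2U(\nabla v,\nabla v)\ge0.
\]
Integrate this against $He^{-U}$. Since $\nabla h=\nabla v+(\nabla^2v)x$, the first term contributes
\[
\int\tfrac12L_0|\nabla v|^2\,He^{-U}\dd x
=\E\big[\nabla^2v(x,\nabla v)\big]
=\E\big[\nabla h\cdot\nabla v-|\nabla v|^2\big]
=-\E[hLv]-\E|\nabla v|^2.
\]
The second term contributes
\[
\int a\,\mathrm{div}\big(He^{-U}\nabla v\big)\,\dd x
=\int a^2He^{-U}\dd x-\E[ah]
\le\E\big[a^2/\omega-ah\big].
\]
The sum is nonnegative, so that
\[
\E|\nabla v|^2\le\E\big[a^2/\omega-2ah+\omega h^2\big]=\E\big[(a-\omega h)^2/\omega\big],
\]
which is~\eqref{eq:dual}. Now $\omega(f-\bar f)$ has mean zero. By~\eqref{eq:dense} and then~\eqref{eq:dual},
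\[
\E\big[\omega(f-\bar f)^2\big]
=\sup_v\E\big[-2(f-\bar f)Lv-(Lv)^2/\omega\big]
\le\sup_v\E\big[2\nabla f\cdot\nabla v-|\nabla v|^2\big]
\le\E|\nabla f|^2.\qedhere
\]
\end{proof}
Integrating Bochner's formula against an auxiliary weight is a known device in spectral geometry; see \citet{xia2024}, who use it to bound the first Steklov eigenvalue.

\begin{lemma}\label{lem:variance}
Let $(\varphi,U)$ be regular, let $A$ be symmetric, and put $\xi(x)=Ax+b$. If $A\,\E[\omega x]=0$, then
\[
\Var(\nabla w\cdot\xi)\le
\E\big[\nabla^2w(\xi,\xi)+\nabla w\cdot A\xi\big]
-\tfrac12\E\big[\min(\omega,\kappa)|\xi|^2\big].
\]
\end{lemma}
\begin{proof}
The function $F=\nabla w\cdot\xi$ is in $L^2(\nu)$, and $\nabla F=(\nabla^2w)\xi+\omega Ax$. By~\eqref{eq:dense},
\[
\Var F=\sup_vJ(v),\qquad J(v)=\E\big[2\nabla F\cdot\nabla v-(Lv)^2\big].
\]
Fix $v\in C_c^\infty$, and put $z=\nabla v$ and $\bar z=\E[\omega z]/\E\omega$. Let $T$ denote the first expectation on the right hand side in the lemma. From~\eqref{eq:bochner},
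\[
T-J(v)=\E\big[\nabla^2w(z-\xi,z-\xi)+\nabla^2U(z,z)\big]
+\E\big[\|\nabla z\|^2-2\omega Ax\cdot z+\omega Ax\cdot\xi\big].
\]
By~\eqref{eq:w}, the first expectation is at least
\[
\E\big[\omega|z-\xi|^2+\kappa|z|^2\big]\ge\tfrac12\E\big[\min(\omega,\kappa)|\xi|^2\big].
\]
In the second expectation, the hypothesis $\E[\omega Ax]=0$ allows us to replace $Ax\cdot z$ by $Ax\cdot(z-\bar z)$, and $Ax\cdot\xi$ by $|Ax|^2$. Applying Lemma~\ref{lem:poincare} to each coordinate of $z$, we see that it is at least
\[
\E\Big[\omega\big(|z-\bar z|^2-2Ax\cdot(z-\bar z)+|Ax|^2\big)\Big]
=\E\big[\omega|z-\bar z-Ax|^2\big]\ge0.
\]
Taking the supremum over $v$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:concave}}
\emph{Step 1: regular pairs.}
Consider the geodesic~\eqref{def:geodesic} and a smooth curve $m_t$. Put $x=e^{tA}B(y-m_t)$, so that $\Phi(m_t,V_t)=\int e^{-w(x)}p(y)\,\dd y$. For fixed $y$, the derivatives of $x$ with respect to $t$ are
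\[
\dot x=\xi=Ax+b_t,\qquad\ddot x=A\xi+\dot b_t,\qquad\text{where }b_t=-e^{tA}B\dot m_t.
\]
For fixed $t$, writing $U$ as a function of $x$ again gives a regular pair. Let $\E$, $\Var$ and $\kappa$ refer to this pair. Differentiation under the integral sign yields
\[
\frac{\dd^2}{\dd t^2}\log\Phi(m_t,V_t)
=\Var(\nabla w\cdot\xi)-\E\big[\nabla^2w(\xi,\xi)+\nabla w\cdot A\xi\big]-\dot b_t\cdot\E[\omega x].
\]
We apply Lemma~\ref{lem:variance} in two situations.

First, let $A=0$ and let $m_t$ be affine in $t$, so that $\dot b_t=0$. The lemma shows that $\log\Phi(\cdot,V)$ has a negative definite Hessian. Its maximizer $m(V)$ is thus unique, and it is smooth in $V$ by the implicit function theorem.

Second, let $A$ be arbitrary and take $m_t=m(V_t)$. The first order condition for $m_t$ is $\E[\omega x]=0$, so the last term vanishes and the lemma applies again.

In both situations,
\begin{equation}\label{eq:second}
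\frac{\dd^2}{\dd t^2}\log\Phi(m_t,V_t)\le-\tfrac12\E\big[\min(\omega,\kappa)|Ax+b_t|^2\big].
\end{equation}
This proves (i) for regular pairs.

\medskip\noindent
\emph{Step 2: approximation.}
After changing $p$ on a null set, $U$ is lower semicontinuous. Put
\[
U^{(n)}(y)=\inf_z\{U(z)+n|y-z|\}.
\]
These convex functions increase to $U$. For large $n$ they are bounded below by a fixed function $a|y|-C$ with $a>0$. They agree with $U$ on any given compact subset of the interior of the support, once $n$ is large enough. Let $U_n$ be the convolution of $U^{(n)}$ with a symmetric mollifier of radius $n^{-2}$, plus $|y|^2/n$. By dominated convergence, $p_n=e^{-U_n}\to p$ in $L^1$.

Let $c^2=\sup\{s:g(s)>0\}\le\infty$. Except possibly at $c^2$, the function $\varphi$ is the supremum of affine functions $\ell_1,\ell_2,\ldots$ with nonnegative slopes, and we may take the slope of $\ell_1$ positive. Let $\varphi_n$ be a symmetric mollification of $\max_{j\le n}\ell_j$ that changes it by at most $1/n$, plus $s/n$. Then $(\varphi_n,U_n)$ is regular, $g_n=e^{-\varphi_n}\le e^{-\ell_1}$, and $g_n\to g$ almost everywhere. The corresponding functions $\Phi_n$ satisfy
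\[
|\Phi_n(m,V)-\Phi(m,V)|\le
\sup g_n\int|p_n-p|+\sup p\,\sqrt{\det V}\int\big|g_n(|x|^2)-g(|x|^2)\big|\,\dd x.
\]
Thus $\Phi_n\to\Phi$ uniformly in $m$ and locally uniformly in $V$. Hence $\Psi_n\to\Psi>0$, and (i) follows.

\medskip\noindent
\emph{Step 3: strong concavity.}
Assume the conditions of (ii). Let $K$ be a compact set of pairs $(m,B)$ with $\Phi(m,(B^TB)^{-1})>0$, and put $x=B(y-m)$. We claim that there is $\delta>0$ such that, for all large $n$, all $(m,B)\in K$ and all $A$ and $b$,
\begin{equation}\label{eq:uniform}
\E_n\big[\min(\omega_n,\kappa_n)|Ax+b|^2\big]\ge\delta\big(\|A\|^2+|b|^2\big).
\end{equation}
By compactness it is enough to prove this in a neighborhood of one $(m,B)\in K$. The set of interior points $y$ of the support with $0<|x|^2<c^2$ is open and nonempty. By (D2) it contains a closed ball $D$, in a neighborhood of which $U$ is finite and strongly convex. For large $n$, the functions $U_n$ are then uniformly bounded and uniformly strongly convex on $D$.

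For $y\in D$ and parameters near $(m,B)$, the value $|x|^2$ stays in a compact subinterval of $(0,c^2)$. On this interval $\varphi_n$ is uniformly bounded. Also $\varphi_n'$ is bounded away from zero there, because the convex functions $\varphi_n$ converge to the strictly increasing function $\varphi$. Finally, the normalizing constants are bounded. The left hand side of~\eqref{eq:uniform} is therefore at least a positive constant times $\int_D|Ax+b|^2\dd y$, and the claim follows.

For the first assertion in (ii), apply~\eqref{eq:second} and~\eqref{eq:uniform} with $A=0$ on the given compact convex set. For the second, fix $t_0>0$ and take
\[
K=\Big\{(m,e^{tA}B):|t|\le t_0,\ \Phi(m,V_t)\ge\tfrac12\min_{|\tau|\le t_0}\Psi(V_\tau)\Big\}.
\]
For large $n$ this set contains the maximizers of $\Phi_n(\cdot,V_t)$, so that $(\log\Psi_n(V_t))''\le-\delta\|A\|^2/2$ on $[-t_0,t_0]$. Strong concavity with a fixed constant is preserved under pointwise limits.
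\qed

\begin{corollary}\label{cor:stationary}
Assume the conditions of Theorem~\ref{th:concave}(ii), and let $V_t$ be a geodesic with $A\ne0$. Suppose that $\Phi(m_0,V_0)>0$, and that $(m,t)\mapsto\Phi(m,V_t)$ has derivative zero at $(m_0,0)$. Then $(m_0,0)$ is its unique global maximizer. If $\Phi$ is twice continuously differentiable, then the Hessian at this point is negative definite.
\end{corollary}
\begin{proof}
By concavity in $m$, we have $m_0=m(V_0)$. The concave function $\log\Psi(V_t)$ lies above $\log\Phi(m_0,V_t)$ and touches it at $t=0$. It therefore has derivative zero there, and $t=0$ is its unique maximizer. In the twice differentiable case, the $m$-block of the Hessian of $\log\Phi$ is negative definite. By the implicit function theorem its Schur complement is the second derivative of $\log\Psi(V_t)$ at zero, which is negative. At a stationary point, the Hessians of $\Phi$ and $\log\Phi$ differ by a positive factor.
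\end{proof}

If $p$ is uniform on a convex body, Theorem~\ref{th:concave}(i) concerns the largest intersection of the body with an ellipsoid of given shape. It shows that every local solution of the maximal intersection problem of \citet{artstein2018} is a global one, whether or not the body is symmetric.

\section{Existence and uniqueness}\label{sec:unique}
\begin{theorem}\label{th:unique}
Suppose that $P$ follows model~\eqref{def:model}, that (D1), (D2), (V), (X1) and (X2) hold, and that $\rho$ satisfies (R-LC).
\begin{itemize}
\item[(i)] For each $V\in\cV$, the function $\Phi_P(\cdot,V)$ has a unique maximizer $\beta(V)$. It is determined by $X(\beta(V)-\beta_0)=m(V)$ almost surely, and $\Phi_P(\beta(V),V)=\Psi(V)$.
\item[(ii)] For each $\delta>0$, the function $\Phi_P$ has a unique maximizer on $\{(\beta,V)\in\R^q\times\cV:\det V=\delta\}$.
\item[(iii)] For each $0<r<1$, the S-functional exists and is unique. If $\rho_1$ satisfies (R-LC), the same holds for both MM-functionals.
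\end{itemize}
\end{theorem}
\begin{proof}
(i) For $O\in\cG$ we have $\Phi(Om,V)=\Phi(m,V)$. Since $m(V)$ is unique, it is fixed by $\cG$. By (X2) it equals $Xb$ almost surely, for some $b$. Equality in~\eqref{eq:conditioning} holds if and only if $X(\beta-\beta_0)=m(V)$ almost surely. By (X1), this means $\beta=\beta_0+b$.

(ii) Let $\lambda_k(V)$ be the smallest eigenvalue of $V$. The integrand of $\Phi(m,V)$ vanishes outside a slab of width $2c\sqrt{\lambda_k(V)}$. Because $p$ is a density, the mass of a slab tends to zero with its width, uniformly in its position. Hence,
\begin{equation}\label{eq:compact}
\{V\in\cV:\Psi(V)\ge\eta,\ \det V\le M\}\text{ is compact, for all }\eta>0\text{ and }M<\infty.
\end{equation}
It follows that $\Psi$ attains its maximum on $\{V\in\cV:\det V=\delta\}$. Two different maximizers would be joined by a geodesic inside this set, which contradicts Theorem~\ref{th:concave}(ii). Now use (i).

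(iii) Since $\Psi(\lambda I_k)\to1$ as $\lambda\to\infty$, the constraint can be met. By (i) and~\eqref{eq:compact}, the minimal determinant $\delta$ is attained. The maximum of $\Phi_P$ at determinant $\delta$ equals $1-r$, for otherwise a maximizer could be shrunk slightly without violating the constraint. Every S-functional is therefore a maximizer in (ii), and so it is unique. For the MM-functionals, apply (i) and (ii) to $\rho_1$.
\end{proof}

By part (i), $X(\beta_S-\beta_0)$ is almost surely constant, and likewise for the MM-functionals. Thus skewness affects only the intercepts, and the remaining regression coefficients are Fisher consistent. In the location-scatter model, the theorem gives uniqueness at every log-concave distribution that satisfies (D2). The class of \citet{tatsuoka2000} is highly symmetric but contains heavy-tailed distributions, so neither result includes the other. Some strictness is necessary: at the uniform distribution on an interval, every subinterval of half the length is an MVE with coverage $1/2$.

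\section{Score equations}\label{sec:score}
Suppose that (R-C2) holds and that $\E\|X\|^2<\infty$. For $(\beta,V)$ in a compact set, the first two derivatives of $g(d^2)$ with respect to the parameters are bounded by a constant times $1+\|X\|^2$. We may therefore differentiate under the integral sign. With $e=y-X\beta$ and $W=-g'$, the score equations of the S-functional are
\begin{align}
\int W(d^2)X^TV^{-1}e\,\dd P&=0,\label{eq:score1}\\
\int W(d^2)\Big\{e^TV^{-1}CV^{-1}e-\frac{d^2}{k}\tr(V^{-1}C)\Big\}\dd P&=0,\qquad\text{for all }C\in\cS,\label{eq:score2}\\
\int g(d^2)\,\dd P&=1-r.\label{eq:score3}
\end{align}
The first two say that $\Phi_P$ is stationary among parameters with the same determinant. It is convenient to use the global coordinates $\vartheta=(\beta,A,\lambda)$, given by
\[
V=V_S^{1/2}e^{\lambda I_k-2A}V_S^{1/2},\qquad A\in\cS,\quad\tr A=0,\quad\lambda\in\R.
\]
In these coordinates the three equations become
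\[
\Lambda_P(\vartheta)=\int\psi(\cdot,\vartheta)\,\dd P=0,
\qquad
\psi=\big(\partial_\beta g(d^2),\ \partial_Ag(d^2),\ g(d^2)-1+r\big).
\]
Let $\vartheta_S=(\beta_S,0,0)$ represent the S-functional.

\begin{theorem}\label{th:score}
Assume the conditions of Theorem~\ref{th:unique}, together with (R-C2), $\E\|X\|^2<\infty$, and $p>0$ on $\R^k$.
\begin{itemize}
\item[(i)] For each $V\in\cV$, the only solution of~\eqref{eq:score1} is $\beta(V)$, and the Hessian of $\Phi_P(\cdot,V)$ at $\beta(V)$ is negative definite.
\item[(ii)] Every solution of~\eqref{eq:score1}--\eqref{eq:score2} is the global maximizer of $\Phi_P$ at its own determinant. The Hessian of $\Phi_P$ on that level set is negative definite there.
\item[(iii)] The only zero of $\Lambda_P$ is $\vartheta_S$, and $D=\Lambda_P'(\vartheta_S)$ is nonsingular.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Put $b=\beta-\beta(V)$. By~\eqref{eq:conditioning}, equation~\eqref{eq:score1} implies that
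\[
\E\big[Xb\cdot\nabla_m\Phi(m(V)+Xb,V)\big]=0.
\]
The function $\Phi(\cdot,V)$ is positive and log-concave, with unique maximizer $m(V)$. Hence the integrand is negative whenever $Xb\ne0$, and (X1) gives $b=0$. The second derivative at $\beta(V)$ in a direction $b\neq0$ is $\E[\nabla^2_m\Phi(m(V),V)(Xb,Xb)]$, which is negative by Theorem~\ref{th:concave}(ii) and (X1).

(ii) Let $(\beta,V)$ be a solution, and let $V_t$ be a nonconstant geodesic in $\cV$ with $V_0=V$ and constant determinant. By (i) we have $\Phi_P(\beta,V_t)=\Phi(m(V),V_t)$, and by~\eqref{eq:score2} this has derivative zero at $t=0$. Corollary~\ref{cor:stationary} then gives $\Psi(V_t)<\Psi(V)$ for $t\ne0$. Every other element of $\cV$ with the same determinant lies on such a geodesic, which proves the first statement. The second derivative of $\Phi_P(\beta+tb,V_t)$ at zero is the expectation of the quadratic form of the Hessian in Corollary~\ref{cor:stationary}, evaluated at $(Xb,1)$. It is therefore negative. Directions in which $V$ stays fixed are covered by (i).

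(iii) Because $p>0$, the derivative $\partial_\lambda\Phi_P=\int W(d^2)d^2\,\dd P$ is positive everywhere. The maximum of $\Phi_P$ at determinant $\delta$ is thus strictly increasing in $\delta$, and it equals $1-r$ for only one value of $\delta$. Together with (ii), this shows that the zero is unique. At $\vartheta_S$, the last row of $D$ vanishes except for the entry $\partial_\lambda\Phi_P>0$. The complementary block is the Hessian in (ii), so that $D$ is nonsingular.
\end{proof}

Applied to $\rho_1$, part (i) proves the nonsingularity that is assumed in Theorems~6 and~7 of \citet{lopuhaa2022}. By part (ii), the local optima that are admitted in the definition of \citet{lopuhaa2025} all coincide with the global one.

\section{Consistency, asymptotic normality and computation}\label{sec:sample}
The next theorem covers two kinds of sequences $P_n$. The first is the empirical measure $P_n=\mathbb{P}_n$, for which the conclusions hold with probability one. The second is $P_n=(1-\varepsilon_n)P+\varepsilon_nQ_n$, where $\varepsilon_n\to0$ and the $Q_n$ are arbitrary, except that $\|X\|$ is bounded under $Q_n$, uniformly in $n$.

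\begin{theorem}\label{th:sample}
Assume the conditions of Theorem~\ref{th:score}, and suppose that $\sup_{b\ne0}P(Xb=0)<1-r$.
\begin{itemize}
\item[(i)] For large $n$, the S-functional $\vartheta_n$ at $P_n$ exists and is unique, and $\vartheta_n\to\vartheta_S$. For every compact neighborhood $K$ of $\vartheta_S$ and all large $n$, it is the only zero of $\Lambda_{P_n}$ in $K$.
\item[(ii)] For $P_n=\mathbb{P}_n$, the sequence $\sqrt n(\vartheta_n-\vartheta_S)$ is asymptotically normal with mean zero and covariance matrix $D^{-1}\E[\psi\psi^T](D^{-1})^T$, where $\psi$ is evaluated at $\vartheta_S$.
\item[(iii)] Let $\rho_1$ satisfy (R-LC) and (R-C2), with $\rho_1/\sup\rho_1\le\rho/\sup\rho$. Then both MM-estimators are unique for large $n$, strongly consistent and asymptotically normal.
\end{itemize}
\end{theorem}
\begin{proof}
We have
\begin{equation}\label{eq:GC}
\sup_{\beta,V}|\Phi_{P_n}(\beta,V)-\Phi_P(\beta,V)|\to0.
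\end{equation}
For contaminated distributions this is clear. For empirical measures it holds because the level sets of $g(d^2)$ are defined by quadratic inequalities in $(y,X)$, and so form a Vapnik--Chervonenkis class \citep[Chapter~II]{pollard1984}. Furthermore, $\Lambda_{P_n}\to\Lambda_P$ and $\Lambda'_{P_n}\to\Lambda'_P$ uniformly on compact sets, since the integrands are continuous in $\vartheta$ and have an integrable envelope.

(i) Choose $\eta>0$ such that $\sup_{b\ne0}P(Xb=0)<1-r-\eta$. The set
\[
K_0=\{(\beta,V):\Phi_P(\beta,V)\ge1-r-\eta,\ \det V\le\det(2V_S)\}
\]
is compact. For $V$ this follows from~\eqref{eq:conditioning} and~\eqref{eq:compact}. If $|\beta_j|\to\infty$ and $\beta_j/|\beta_j|\to b$, while $V_j$ stays in a compact set, then $\limsup_j\Phi_P(\beta_j,V_j)\le P(Xb=0)$, so that $\beta$ is bounded as well.

By~\eqref{eq:GC}, for large $n$ the pair $(\beta_S,2V_S)$ satisfies the constraint at $P_n$, and all feasible pairs with no larger determinant lie in $K_0$. Hence S-functionals at $P_n$ exist and lie in $K_0$. As in the proof of Theorem~\ref{th:unique}(iii), each of them maximizes $\Phi_{P_n}$ at its determinant, with value $1-r$. It is therefore a zero of $\Lambda_{P_n}$.

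We may assume that $K\supset K_0$. On a small ball around $\vartheta_S$, the map $\vartheta\mapsto\vartheta-D^{-1}\Lambda_{P_n}(\vartheta)$ has Lipschitz constant at most $1/2$ for large $n$, so $\Lambda_{P_n}$ has at most one zero in this ball. On the rest of $K$, the function $|\Lambda_P|$ is bounded away from zero by Theorem~\ref{th:score}(iii), so eventually there are no zeros there. The ball can be taken arbitrarily small, which proves (i).

(ii) We have $0=\Lambda_{\mathbb{P}_n}(\vartheta_S)+(D+o(1))(\vartheta_n-\vartheta_S)$ almost surely, and $\psi$ is square integrable. Apply the central limit theorem.

(iii) At the S-estimator, $\Phi^1_{\mathbb{P}_n}\ge\Phi_{\mathbb{P}_n}=1-r$. The argument for $K_0$, applied to $\rho_1$, shows that the MM-estimators exist and lie in a fixed compact set. Adjoin their score equations to $\Lambda_P=0$. By Theorem~\ref{th:score} for $\rho_1$, the enlarged system has a single zero, and its derivative there is block triangular with nonsingular diagonal blocks. The arguments for (i) and (ii) now apply to this system.
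\end{proof}

Theorem~7 of \citet{lopuhaa2022} requires a point of symmetry, which is not needed here. For the second kind of sequence, part (i) shows that uniqueness persists throughout a small gross error neighborhood of $P$, with arbitrary outliers in the responses.

For location and scatter, the restriction to a compact set can be removed. Recall the reweighting algorithm. Given $(m,V)$ with $\Phi_{\mathbb{P}_n}(m,V)=1-r$, take weights $w_i$ proportional to $W(d_i^2)$ with sum one, and compute
\begin{equation}\label{def:algorithm}
m'=\sum_iw_iy_i,\qquad C=\sum_iw_i(y_i-m')(y_i-m')^T,\qquad V'=\tau C,
\end{equation}
where $\tau$ is such that $\Phi_{\mathbb{P}_n}(m',V')=1-r$. The fixed points are exactly the solutions of the score equations. Any starting value can be rescaled to satisfy the constraint.

\begin{corollary}\label{cor:algorithm}
Assume the conditions of Theorem~\ref{th:score}, with $X=I_k$ and $\cV=\PDS(k)$. Suppose that $g$ is convex, as it is for the biweight. With probability one, for all large $n$, the score equations at $\mathbb{P}_n$ have exactly one solution. This solution is the S-estimator, and the iteration~\eqref{def:algorithm} converges to it from every starting value.
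\end{corollary}
\begin{proof}
Convexity and log-concavity of $g$ give $W(0)g\le W\le W(0)$, with $W(0)>0$. The constraint then implies $w_i\le1/(n(1-r))$. Since $y$ has a finite second moment, $m'$ and $C$ are bounded, uniformly in $(m,V)$ and in large $n$. There is also $\delta>0$ such that, for large $n$, no slab of width $2\delta$ has empirical mass above $(1-r)/2$. Hence $C\ge\delta^2I_k/2$. By~\eqref{eq:GC}, $\tau$ is bounded and bounded away from zero.

Thus one step maps every starting value into a fixed compact set $K$. In particular, all solutions lie in $K$, and the first two statements follow from Theorem~\ref{th:sample}(i).

The observations are distinct. Therefore, for $n>1/(1-r)$, the function $\tau\mapsto\Phi_{\mathbb{P}_n}(m',\tau C)$ is strictly increasing where it equals $1-r$. So $\tau$ is unique and the update is continuous.

Let $\tilde V$ be the multiple of $C$ with $\det\tilde V=\det V$. By the inequality of arithmetic and geometric means, $(m',\tilde V)$ is the unique minimizer of $\sum_iw_id_i^2$ at this determinant. Since $g$ lies above its tangents, $\Phi_{\mathbb{P}_n}(m',\tilde V)>1-r$ unless $(m,V)$ is a fixed point. Hence $\det V'<\det V$, except at the fixed point. The determinants of the iterates converge, so a limit point of the iterates has the same determinant as its image. It must therefore be the fixed point.
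\end{proof}

\section{Minimum covariance determinant and minimum volume ellipsoid}\label{sec:mcd}
In this section $P$ is a distribution on $\R^k$ with density $p$, and $0<\alpha<1$. For a measurable function $0\le f\le1$ with $\int f\,\dd P=\alpha$, let $m_f$ and $C_f$ be the mean and covariance matrix of $f\,\dd P/\alpha$. We write $m_E$ and $C_E$ when $f=1_E$. The MCD functional is $(m_f,C_f)$ for an $f$ that minimizes $\det C_f$. An MVE is an ellipsoid of smallest volume among those with mass at least $\alpha$.

Call an ellipsoid $E$ \emph{stationary} if $P(E)=\alpha$ and
\[
E=\{y:(y-m_E)^TV^{-1}(y-m_E)\le1\},\qquad\text{with $V$ proportional to }C_E.
\]
These are the fixed points of the concentration step of \citet{rousseeuw1999}. In a sample, the fixed points are the subsets of $\lceil\alpha n\rceil$ observations that are closest to their own mean, in the metric of their own covariance matrix.

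\begin{theorem}\label{th:mcd}
Suppose that $p$ satisfies (D1) and (D2).
\begin{itemize}
\item[(i)] There is exactly one stationary ellipsoid, and its indicator is the $P$-almost surely unique minimizer of $\det C_f$.
\item[(ii)] With probability one, the mean and covariance matrix of any sequence of sample fixed points converge to the MCD functional.
\item[(iii)] There is exactly one MVE.
\end{itemize}
\end{theorem}
\begin{proof}
(i) The admissible functions $f$ form a weak$^*$ compact subset of $L^\infty(P)$, on which $\det C_f$ is continuous. So a minimizer $f$ exists. Let $E$ be the ellipsoid of mass $\alpha$ with center $m_f$ and shape $C_f$. If $f\ne1_E$, then the integral of $(y-m_f)^TC_f^{-1}(y-m_f)$ over $E$ is smaller than its integral against $f$, which is $\alpha k$. This gives $\tr(C_f^{-1}C_E)<k$, and hence $\det C_E<\det C_f$, a contradiction. So a stationary ellipsoid exists.

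Now let $E$ be any stationary ellipsoid, with matrix $V$, and take $g(s)=(1-s)_+$. The function $\Phi$ is differentiable. Stationarity says that its derivative at $(m_E,V)$ vanishes, both in $m$ and along geodesics of constant determinant. By Theorem~\ref{th:concave}(ii) and Corollary~\ref{cor:stationary}, $(m_E,V)$ is the unique maximizer of $\Phi$ at determinant $\det V$.

For an admissible $f$, let $V_f$ be the multiple of $C_f$ with determinant $\det V$. Since $(1-s)_+\ge f\cdot(1-s)$,
\[
\alpha\Big(1-k\Big(\frac{\det C_f}{\det V}\Big)^{1/k}\Big)
\le\Phi(m_f,V_f)\le\Phi(m_E,V)
=\alpha\Big(1-k\Big(\frac{\det C_E}{\det V}\Big)^{1/k}\Big).
\]
Thus $\det C_f\ge\det C_E$. Equality forces $(m_f,V_f)=(m_E,V)$, and then $f=1_E$ almost surely. This also shows that $E$ is the only stationary ellipsoid.

(ii) As in the proof of Corollary~\ref{cor:algorithm}, the means and covariance matrices of all subsets of size $\lceil\alpha n\rceil$ eventually lie in a compact subset of $\R^k\times\PDS(k)$. Because $0<\alpha<1$, the radii of the associated ellipsoids are bounded and bounded away from zero. The empirical moments of order at most two over open or closed ellipsoids converge uniformly \citep[Chapter~II]{pollard1984}. Every subsequential limit is therefore a stationary ellipsoid for $P$, and (i) applies.

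(iii) Take $g=1_{[0,1]}$. Existence follows as in Theorem~\ref{th:unique}, and no ellipsoid of the minimal volume has mass above $\alpha$. Let $E_0$ and $E_1$ be two solutions. Let $\chi$ be smooth, with compact support in one of the balls in (D2). For small $|\tau|$, the measure $P_\tau$ with density $pe^{\tau\chi}$ is still log-concave.

Suppose first that $E_0$ and $E_1$ are translates of each other, and let $E$ be the translate halfway between them. By Pr\'ekopa's theorem, $P_\tau(E)^2\ge P_\tau(E_0)P_\tau(E_1)$, with equality at $\tau=0$. Differentiating at $\tau=0$ gives
\begin{equation}\label{eq:chi}
\int(2\cdot1_E-1_{E_0}-1_{E_1})\,\chi\,\dd P=0.
\end{equation}
Since $\chi$ is arbitrary and $2\cdot 1_E$ never equals one, $1_{E_0}=1_{E_1}$ almost everywhere on each ball in (D2). These balls are dense, so $E_0$ and $E_1$ coincide on the interior of the support. As $0<\alpha<1$, the boundary of $E_0$ meets this interior. The two ellipsoids thus coincide near a boundary point, and they have the same volume, so they are equal.

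In general, let $V_{1/2}$ be the geodesic midpoint of the matrices of $E_0$ and $E_1$. By Theorem~\ref{th:concave}(i), some ellipsoid $E$ with matrix $V_{1/2}$ is also a solution. By the previous paragraph, its center is the unique maximizer of $\Phi(\cdot,V_{1/2})$. Hence the function $\Psi_\tau$ corresponding to $P_\tau$ satisfies
\[
\Psi_\tau(V_{1/2})=\alpha+\tau\int_E\chi\,\dd P+o(\tau).
\]
Theorem~\ref{th:concave}(i), applied to $P_\tau$, gives $\Psi_\tau(V_{1/2})^2\ge P_\tau(E_0)P_\tau(E_1)$. We obtain~\eqref{eq:chi} again, and $E_0=E_1$ follows as before.
\end{proof}

Part (i) supplies the uniqueness that is assumed in the limit theory of \citet{cator2012}. By part (ii), concentration steps that are iterated until convergence give a consistent estimator, even from a single arbitrary start.

\section{Discussion}\label{sec:discussion}
High breakdown estimators are defined by nonconvex problems, but at log-concave distributions these problems are concave after the center has been optimized out. This identifies a nonparametric class of distributions, free of symmetry assumptions, on which the estimators have a well-defined target. On this class the S- and MM-estimators are asymptotically normal, and in the location-scatter model the usual algorithms have no spurious limits.

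The results have three limitations. First, log-concave distributions have at most exponential tails. Heavier tails are covered only through the small contamination in Theorem~\ref{th:sample}, and it is open whether Theorem~\ref{th:concave} has an analogue for densities that are negative powers of convex functions. Second, we use that the covariance family contains the geodesic between any two of its members, so that autoregressive structures and unbalanced designs are in general not covered. Third, the statements on computation are asymptotic, for fixed dimension and uncontaminated samples. Substantial contamination can create several local optima, and then the choice of the starting value remains essential.

\end{document}
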